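\documentclass[final]{siamltex}
\usepackage{amssymb}
\usepackage{amsmath}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\Wil{\mathcal{W}}
\def\gab{\mathcal{G}}
\def\fourier{\mathcal{F}}
\def\chirp{\mathcal{N}}
\def\dilate{\mathcal{D}}
\def\LtR{L^2(\RR)}
\def\ltZ{\ell^2(\ZZ)}
\def\norm#1{\|#1\|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{A short proof of the Wilson basis theorem for general
time-frequency lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kutyniok and Strohmer showed how to turn a tight Gabor frame with a
symmetric window, on a lattice of volume $\frac12$, into an orthonormal
Wilson basis. We give a one-page proof of their theorem which uses only
Plancherel's theorem and Bessel's inequality. A parity count shows that the
Wilson system and one shifted copy of it are orthonormal. Together they
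form a tight frame with bound $2$, and this forces both to be complete.
The rectangular case is not assumed, and no frame operator is computed. The
argument works for every lattice of volume $\frac12$, yields the converse,
and applies equally to $\ltZ$ and $\CC^L$.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{A SHORT PROOF OF THE WILSON BASIS THEOREM}{A SHORT PROOF OF THE
WILSON BASIS THEOREM}

\section{Introduction} \label{intro}

Wilson bases combine two properties which the Balian--Low theorem keeps
apart for Gabor bases, namely orthonormality and good localization in time
and frequency. Following an idea of Wilson, Daubechies, Jaffard, and
Journ\'e \cite{DJJ91} built them by pairing the elements of a tight Gabor
frame on a rectangular lattice of volume $\frac12$. With a view to wireless
transmission and filter banks, Kutyniok and Strohmer \cite{KS05} carried
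the construction over to non-rectangular lattices. Their main result is
\cite[Theorem~2.5]{KS05} for $\LtR$, and its counterparts for $\ltZ$ and
$\CC^L$ are \cite[Theorems~3.9 and~4.9]{KS05}.

The proofs known to us have two stages. A metaplectic operator first reduces
the problem to a rectangular lattice. The rectangular case, which is where
the difficulty lies, is then settled by computing the frame operator of
the Wilson system. In \cite{DJJ91} and \cite{BO18} this is done by Poisson
summation. Auscher \cite{Aus94} uses a Walnut-type representation, see also
\cite[Section~8.5]{Gro01}. Bownik, Jakobsen, Lemvig, and Okoudjou
\cite{BJLO17} use the autocorrelation functions of shift-invariant systems.
In \cite{KS05} the rectangular theorem is quoted for $\LtR$, and is proved
for $\ltZ$ by Poisson summation and the Zak transform.

We dispense with both stages. The starting point is the following
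observation: {\em if two orthonormal systems together form a tight frame
with bound $2$, then each is a basis}. Indeed, their two Bessel inequalities
add up to an equality. We apply this to the Wilson system and its shift by
one lattice step. Only orthonormality then has to be checked, and this is a
finite calculation with two anticommuting unitary operators. No Poisson
summation, Zak transform, dense subspace, or convergence estimate is needed.
Metaplectic operators appear only afterwards, to translate the hypotheses of
\cite{KS05} and to produce examples.

Several ingredients are not new. Lemma~\ref{lem:WR} is a case of the
Wexler--Raz relations \cite{WR90,Jan95}. We include its short proof, which
periodizes the squared ambiguity function in the manner of Tolimieri and Orr
\cite{TO95}. The fact that symmetry disposes of all lattice points outside
the doubled lattice is familiar from offset-QAM modulation \cite{FAB95},
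whose link with Wilson bases is treated in \cite{Bol02}. Auscher
\cite{Aus94} characterized the windows of Wilson bases, and Wojdy{\l}{\l}o
\cite{Woj08} did so for all lattices of volume $\frac12$; we have not been
able to consult the text of these two papers. Thus we claim no priority for
the statement of Theorem~\ref{th:main}. Our contribution is the proof, and
in particular the way in which completeness is obtained.

\subsection{Notation} \label{ss:not}

Inner products are linear in the first variable, and
$\fourier f(\xi)=\hat f(\xi)=\int f(t)e^{-2\pi i\xi t}\,dt$. For
$z=(x,y)\in\RR^2$ we put
\[
g_z(t)=e^{2\pi i yt}g(t-x),\qquad \rho(z)g=e^{-\pi i xy}g_z .
\]
The operators $\rho(z)$ are unitary, $\rho(z)^n=\rho(nz)$ for $n\in\ZZ$, and
\begin{equation}\label{comm}
\rho(z)\rho(z')=e^{\pi i[z,z']}\rho(z+z')=e^{2\pi i[z,z']}\rho(z')\rho(z),
\qquad [z,z']=x'y-xy'.
\end{equation}
For a lattice $\Lambda$, the Gabor system
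$\gab(g,\Lambda)=\{g_\lambda\}_{\lambda\in\Lambda}$ is a {\em tight frame
with bound $2$} if $\sum_\lambda|\ip{f}{g_\lambda}|^2=2\norm{f}^2$ for all
$f$. Plancherel's theorem in $y$, followed by integration in $x$, gives
Moyal's identity \cite[Theorem~3.2.1]{Gro01}
\begin{equation}\label{moyal}
\int\ip{f_1}{\rho(z)g_1}\,\overline{\ip{f_2}{\rho(z)g_2}}\,dz
=\ip{f_1}{f_2}\,\overline{\ip{g_1}{g_2}},
\qquad f_1,f_2,g_1,g_2\in\LtR,
\end{equation}
where the integral converges absolutely. Finally,
$\dilate_bf(t)=|b|^{1/2}f(bt)$ and $\chirp_cf(t)=e^{-\pi ict^2}f(t)$.
Direct substitution shows that
\begin{equation}\label{inter}
\fourier\rho(x,y)\fourier^{-1}=\rho(y,-x),\qquad
\chirp_c\,\rho(x,y)\chirp_c^{-1}=\rho(x,y-cx).
\end{equation}

\section{Wilson bases from parity -- the continuous case} \label{s:cont}

Let $\Lambda=\ZZ u+\ZZ v$ be any lattice in $\RR^2$ of volume $\frac12$, so
that $[u,v]=\pm\frac12$. By (\ref{comm}) the operators $X=\rho(u)$ and
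$Y=\rho(v)$ satisfy $XY=-YX$. For $g\in\LtR$ and $m,n\in\ZZ$ we set
\begin{equation}\label{ewr}
e_{m,n}=Y^nX^mg,\qquad
w_{m,n}=e_{m,n}+(-1)^{m+n}e_{m,-n},\qquad
r(m,n)=\ip{e_{m,n}}{g}.
\end{equation}
Note that $e_{m,n}$ is a unimodular multiple of $g_{mu+nv}$.

\begin{definition}\label{def:wil}
The {\em Wilson system} $\Wil(g,\Lambda)$ associated with the basis $u,v$
consists of the functions $\frac1{\sqrt2}w_{m,n}$ with $m\in\ZZ$ and $n>0$,
and the functions $\frac12w_{m,0}=e_{m,0}$ with $m$ even.
\end{definition}

The next lemma contains all the analysis that we need.

\begin{lemma}\label{lem:WR}
If $\gab(g,\Lambda)$ is a tight frame with bound $2$, then
$r(m,n)=\delta_{m,0}\delta_{n,0}$ whenever $m$ and $n$ are both even.
\end{lemma}

\begin{proof}
Put $F(z)=|\ip{g}{\rho(z)g}|^2$. The frame identity for $\rho(z)^{-1}g$
reads $\sum_{\lambda\in\Lambda}F(z+\lambda)=2\norm{g}^2$. Let
$\mu\in2\Lambda$ and $T=\rho(\mu)$. The character
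$\chi(z)=e^{2\pi i[\mu,z]}$ equals $1$ on $\Lambda$, and it is nontrivial
unless $\mu=0$. By (\ref{comm}) we have
$\ip{Tg}{\rho(z)Tg}=\chi(z)\ip{g}{\rho(z)g}$. Hence (\ref{moyal}), with
$f_1=g_1=Tg$ and $f_2=g_2=g$, gives
\[
|\ip{Tg}{g}|^2=\int\chi(z)F(z)\,dz
=2\norm{g}^2\int_{\RR^2/\Lambda}\chi(z)\,dz=\norm{g}^2\delta_{\mu,0}.
\]
Since $g\ne0$, the case $\mu=0$ shows that $\norm{g}=1$. Now take
$\mu=mu+nv$.
\end{proof}

\begin{theorem}\label{th:main}
Let $g\in\LtR$. The system $\Wil(g,\Lambda)$ is an orthonormal basis if and
only if
\begin{itemize}
\item[\rm (a)] $r(m,-n)=(-1)^{mn}r(m,n)$ for all $m,n$, and
\item[\rm (b)] $\gab(g,\Lambda)$ is a tight frame with bound $2$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\Wil=\Wil(g,\Lambda)$ and assume (a) and (b).

{\em Orthonormality.} Put $s(j,k)=\ip{w_{j,k}}{g}$. By (a),
\[
s(j,k)=r(j,k)+(-1)^{j+k}r(j,-k)=\big(1+(-1)^{j+k+jk}\big)\,r(j,k).
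\]
The integer $j+k+jk$ is odd unless $j$ and $k$ are both even. Therefore
Lemma~\ref{lem:WR} gives $s(j,k)=2\delta_{j,0}\delta_{k,0}$ for all $j,k$.
From $XY=-YX$ we get
\[
\ip{e_{m,n}}{e_{m',n'}}=(-1)^{m'(n-n')}r(m-m',n-n').
\]
We expand $\ip{w_{m,n}}{w_{m',n'}}$ into four such terms. Pairing those with
second argument $\pm(n-n')$, and those with second argument $\pm(n+n')$, we
obtain
\begin{align}
\ip{w_{m,n}}{w_{m',n'}}
&=(-1)^{m'(n-n')}\big(s(m-m',n-n')+(-1)^{m'+n'}s(m-m',n+n')\big)\nonumber\\
&=2\delta_{m,m'}\big(\delta_{n,n'}+(-1)^{m+n}\delta_{n,-n'}\big).
\label{gram}
\end{align}
Thus $\Wil$ is orthonormal. Since $X$ is unitary, so is the system $X\Wil$.

{\em Completeness.} Applying $X$ reverses the sign in the Wilson
combination:
\[
Xw_{m-1,n}=(-1)^n\big(e_{m,n}-(-1)^{m+n}e_{m,-n}\big).
\]
So for $n>0$ the systems $\Wil$ and $X\Wil$ together contain, up to signs,
the two functions $\frac1{\sqrt2}(e_{m,n}\pm e_{m,-n})$. For $n=0$ they
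contain the $e_{m,0}$ with $m$ even and with $m$ odd, respectively. By the
parallelogram law, for every $f$,
\begin{equation}\label{split}
\sum_{\psi\in\Wil}|\ip{f}{\psi}|^2+\sum_{\psi\in\Wil}|\ip{f}{X\psi}|^2
=\sum_{\lambda\in\Lambda}|\ip{f}{g_\lambda}|^2 .
\end{equation}
The right side equals $2\norm{f}^2$. By Bessel's inequality each sum on the
left is at most $\norm{f}^2$. Hence both are equal to $\norm{f}^2$, and
$\Wil$ is an orthonormal basis.

{\em The converse.} Let $\Wil$ be an orthonormal basis. Then so is $X\Wil$.
The derivation of (\ref{split}) used no hypothesis on $g$, so (b) follows.
If $m$ and $n$ are both even, (a) holds by Lemma~\ref{lem:WR}. Otherwise
$w_{m,n}=\pm w_{m,-n}$ is zero or a multiple of an element of $\Wil$ other
than $e_{0,0}=g$. Then $s(m,n)=0$, which is (a) because
$(-1)^{m+n}=-(-1)^{mn}$.
\end{proof}

Condition (a) holds whenever $g$ is real in suitable coordinates.

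\begin{lemma}\label{lem:J}
If there is an antiunitary operator $J$ with $Jg=g$, $JX=X^{-1}J$, and
$JY=YJ$, then {\rm (a)} holds.
\end{lemma}

\begin{proof}
We have
\[
r(m,-n)=\ip{Jg}{JY^{-n}X^mg}=\ip{g}{Y^{-n}X^{-m}g}
=\ip{X^mY^ng}{g},
\]
and the last expression equals $(-1)^{mn}r(m,n)$.
\end{proof}

We can now read off the main theorem of Kutyniok and Strohmer.

\begin{corollary}[{\cite[Theorem~2.5]{KS05}}]\label{cor:KS}
Let $\Lambda$ be generated by $u=(a,0)$ and $v=(b,d)$, where $a,d>0$ and
$ad=\frac12$, and let $U=\dilate_{1/d}\,\fourier\,\chirp_{-b/d}\,
\fourier^{-1}$. Suppose that $g\in\LtR$, that $\widehat{Ug}$ is real-valued,
and that $\gab(g,\Lambda)$ is a tight frame with bound $2$. Then the
functions $g_{2ma,0}$, $m\in\ZZ$, together with
\[
\begin{array}{ll}
\frac1{\sqrt2}e^{-\pi ibdn^2}(g_{ma+nb,nd}+g_{ma-nb,-nd}),
&\quad n>0,\ m+n\mbox{ even},\\[1ex]
\frac i{\sqrt2}e^{-\pi ibdn^2}(g_{ma+nb,nd}-g_{ma-nb,-nd}),
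&\quad n>0,\ m+n\mbox{ odd},
\end{array}
\]
form an orthonormal basis for $\LtR$.
\end{corollary}

\begin{proof}
Here $e_{m,n}=e^{-\pi ibdn^2}g_{ma+nb,nd}$, so apart from the factors $i$
the listed system is $\Wil(g,\Lambda)$. Let $V=\chirp_{-b/d}\fourier$.
Since $\fourier^2$ is the reflection $t\mapsto-t$, which commutes with
chirps, we have $\widehat{Ug}=\dilate_dVg$. Hence $Vg$ is real. By
(\ref{inter}),
\begin{equation}\label{V}
VXV^{-1}=\rho(0,-a),\qquad VYV^{-1}=\rho(d,0).
\end{equation}
Complex conjugation inverts the first of these operators and commutes with
the second. So Lemma~\ref{lem:J} applies to $Jf=V^{-1}\overline{Vf}$, and
Theorem~\ref{th:main} gives the claim.
\end{proof}

We close the section with an example, which shows that {\em every} lattice
of volume $\frac12$ carries a Wilson basis of Schwartz functions. The window
is of the ``painless'' type introduced in \cite{DGM86}. Choose a basis
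$u=(a,a')$, $v$ with $a>0$ and $\det(u,v)=\frac12$. The shear
$(x,y)\mapsto(x,y-a'x/a)$ sends it to $(a,0)$, $(b,d)$ with $ad=\frac12$.
Hence (\ref{V}) holds for $V=\chirp_{-b/d}\fourier\chirp_{a'/a}$. Take a
real smooth function $h$, supported in $[-d,d]$, with
$\sum_nh(\xi-nd)^2=1/d$. Then $g=V^{-1}h$ is a Schwartz function, and it
satisfies (a) as in the last proof. Moreover
$Ve_{m,n}(\xi)=e^{-2\pi ima(\xi-nd)}h(\xi-nd)$. Parseval's identity on
intervals of length $2d=1/a$ gives
\[
\sum_{m,n}|\ip{f}{Ve_{m,n}}|^2
=2d\sum_n\int|f(\xi)|^2h(\xi-nd)^2\,d\xi=2\norm{f}^2,
\]
which is (b).

\section{Wilson bases from parity -- the discrete case} \label{s:disc}

On $\ltZ$ we define $g_z$ and $\rho(z)$ by the same formulas, now for
$z\in\ZZ\times\RR$. Adding an integer to $y$ changes $\rho(z)$ at most by a
sign, so the time-frequency plane is $\ZZ\times\TT$ with $\TT=\RR/\ZZ$.
Equations (\ref{comm}) and (\ref{moyal}) remain valid, the latter for the
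product of counting measure and Lebesgue measure.

As in \cite[Section~3]{KS05}, let $\Lambda\subset\ZZ\times\TT$ be generated
by $(\frac N2,0)$ and $(b,\frac1N)$, where $N$ is a positive even integer
and $0\le b<\frac N2$ is an integer. Write
$c=\gcd(\frac N2,b)=\frac N2m_0+bn_0$ with $m_0,n_0\in\ZZ$, taking $n_0=0$
if $b=0$. The integer coefficient vectors $(m_0,n_0)$ and
$(-\frac bc,\frac N{2c})$ have determinant $1$, and they give the new
generators
\[
u=(c,\tfrac{n_0}N),\qquad v=(0,\tfrac1{2c}).
\]
Each point of $\Lambda$ is $mu+nv$ for exactly one pair
$(m,n)\in\ZZ\times\ZZ_{2c}$. This is the labelling of
\cite[Lemma~3.7]{KS05}. The operators $X=\rho(u)$ and $Y=\rho(v)$
anticommute, and $Y^{2c}=I$. We keep the notation (\ref{ewr}), with $n$ read
modulo $2c$.

\begin{definition}\label{def:disc}
The {\em Wilson system} $\Wil(g,\Lambda)$ consists of the functions
$\frac1{\sqrt2}w_{m,n}$ with $0<n<c$, and the functions
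$\frac12w_{m,n}=e_{m,n}$ with $n\in\{0,c\}$ and $m+n$ even.
\end{definition}

Since $e_{m,n}=e^{-\pi in_0cm^2/N}g_{mu+nv}$, the function $w_{m,n}$ is a
unimodular multiple of $g_{mu+nv}+(-1)^{m+n}g_{mu-nv}$. These are the
combinations used in \cite[Definition~3.8]{KS05}. However, the index set
printed there needs two corrections, which we have made.

First, $n$ must stop at $c$ rather than at $\frac N2$. If $b\ne0$, then
$c<\frac N2$, and the printed system contains the zero function whenever
$n=c$ and $m+c$ is odd. Second, in the top channel the condition must be
that $m+n$ is even, as in \cite{JCS26}, rather than that $m$ is even. For
$N=2$, $b=0$, and $g=\delta_0$, the Gabor system is tight with bound $2$ and
$\hat g$ is real, but the printed system lists each $\delta_{2m}$ twice and
omits each $\delta_{2m+1}$.

\begin{theorem}\label{th:disc}
For $g\in\ltZ$, the system $\Wil(g,\Lambda)$ is an orthonormal basis if and
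only if conditions {\rm (a)} and {\rm (b)} of Theorem~\ref{th:main} hold.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:WR} uses (\ref{comm}), (\ref{moyal}), the
equality $[u,v]=\pm\frac12$, and the fact that the quotient by $\Lambda$ has
measure $\frac12$. All four hold here. Since $2c$ is even, the signs in the
proof of Theorem~\ref{th:main} are well defined. Hence (\ref{gram}) holds
with $n,n'$ read modulo $2c$. For $0\le n,n'\le c$ we have $n\equiv-n'$
exactly when $n=n'\in\{0,c\}$, so (\ref{gram}) again expresses
orthonormality. For $n\in\{0,c\}$, the systems $\Wil$ and $X\Wil$ contain,
up to signs, the $e_{m,n}$ with $m+n$ even and with $m+n$ odd, respectively.
This gives (\ref{split}), and the remaining lines are unchanged.
\end{proof}

\begin{corollary}[{cf.~\cite[Theorem~3.9]{KS05}}]\label{cor:disc}
Let $Uf(k)=e^{\pi in_0k^2/(cN)}f(k)$, and let $\Gamma$ be the rectangular
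lattice with generators $(c,0)$ and $(0,\frac1{2c})$. If
$\widehat{U^{-1}g}$ is real-valued, the following are equivalent.
\begin{enumerate}
\item[\rm (i)] $\gab(g,\Lambda)$ is a tight frame with bound $2$.
\item[\rm (ii)] $\gab(U^{-1}g,\Gamma)$ is a tight frame with bound $2$.
\item[\rm (iii)] $\Wil(U^{-1}g,\Gamma)$ is an orthonormal basis.
\item[\rm (iv)] $\Wil(g,\Lambda)$ is an orthonormal basis.
\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{inter}), $U^{-1}XU=\rho(c,0)$ and $U^{-1}YU=\rho(0,\frac1{2c})$.
So the unitary operator $U$ maps the vectors $e_{m,n}$ for
$(U^{-1}g,\Gamma)$ to those for $(g,\Lambda)$. This proves
(i)$\,\Leftrightarrow\,$(ii) and (iii)$\,\Leftrightarrow\,$(iv). The
antiunitary operator $J_0f(k)=\overline{f(-k)}$ fixes $U^{-1}g$, inverts
translations, and commutes with modulations. Thus Lemma~\ref{lem:J} applies
to $J=UJ_0U^{-1}$, and Theorem~\ref{th:disc} gives
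(i)$\,\Leftrightarrow\,$(iv).
\end{proof}

\section{Wilson bases from parity -- the finite case} \label{s:fin}

Let $L$ be even and identify $\CC^L$ with the $L$-periodic sequences. Write
$E(t)=e^{2\pi it/L}$. For $z=(x,y)\in\ZZ^2$ we now put
\[
g_z(k)=E(yk)\,g(k-x),\qquad \rho(z)g=e^{-\pi ixy/L}g_z .
\]
Up to sign, $\rho(z)$ depends only on the class of $z$ in $\ZZ_L^2$.
Equation (\ref{comm}) holds with $[z,z']/L$ in place of $[z,z']$, and
(\ref{moyal}) holds if each point of $\ZZ_L^2$ has mass $1/L$.

Let $\Lambda\subset\ZZ_L^2$ be generated by the columns of an integer matrix
of determinant $\frac L2$. By the Smith normal form there are positive
integers $c,q$ with $cq=\frac L2$ and a matrix
\[
\sigma=\begin{bmatrix}\alpha&\beta\\ \gamma&\delta\end{bmatrix}
\in SL(2,\ZZ)
\quad\mbox{such that}\quad
\sigma\Lambda=\Gamma:=c\ZZ_L\times q\ZZ_L .
\]
Any such choice will do; a particular one is described in
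\cite[Section~4]{KS05}. Put
\[
u=\sigma^{-1}(c,0)=c(\delta,-\gamma),\qquad
v=\sigma^{-1}(0,q)=q(-\beta,\alpha).
\]
Each point of $\Lambda$ is $mu+nv$ for exactly one pair
$(m,n)\in\ZZ_{2q}\times\ZZ_{2c}$. The operators $X=\rho(u)$ and $Y=\rho(v)$
anticommute. Since $L$ is even, $X^{2q}=\rho(L\delta,-L\gamma)=I$, and
likewise $Y^{2c}=I$. We define $\Wil(g,\Lambda)$ by (\ref{ewr}) and
Definition~\ref{def:disc}, with $m$ read modulo $2q$.

Writing $u=(u_1,u_2)$ and $v=(v_1,v_2)$, we have
$v_1u_2=\beta\gamma L/2$, and therefore
\[
e_{m,n}=(-1)^{\beta\gamma mn}\,
e^{-\pi i(m^2u_1u_2+n^2v_1v_2)/L}\,g_{mu+nv}.
\]
The phase is even in $n$. So $w_{m,n}$ is again a unimodular multiple of
$g_{mu+nv}+(-1)^{m+n}g_{mu-nv}$, as in \cite[Definition~4.8]{KS05}. The
index set is corrected as in Section~\ref{s:disc}: the ranges are governed
by $q$ and $c$, and $m+n$ is even in the top channel.

\begin{theorem}[{cf.~\cite[Theorem~4.9]{KS05}}]\label{th:fin}
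For $g\in\CC^L$, the system $\Wil(g,\Lambda)$ is an orthonormal basis if and
only if conditions {\rm (a)} and {\rm (b)} of Theorem~\ref{th:main} hold.
Furthermore, let $U$ be a unitary operator with
\begin{equation}\label{Ufin}
U\rho(\sigma z)=\pm\rho(z)U\qquad\mbox{for each }z\in\ZZ^2 .
\end{equation}
If $\widehat{U^{-1}g}$ is real-valued, then statements {\rm (i)--(iv)} of
Corollary~\ref{cor:disc}, with the present $\Lambda$, $\Gamma$, and $U$, are
equivalent.
\end{theorem}

\begin{proof}
We have $[u,v]/L=-\frac12$. The lattice has $4cq=2L$ points, so the quotient
has $L/2$ points and measure $\frac12$. Since $2q$ is even, the proof of
Theorem~\ref{th:disc} applies with $m$ read modulo $2q$. This gives the
first claim.

By (\ref{Ufin}), $U^{-1}XU=\pm\rho(c,0)$ and $U^{-1}YU=\pm\rho(0,q)$. These
signs multiply $e_{m,n}$ and $e_{m,-n}$ by the same factor, and they do not
affect the relations in Lemma~\ref{lem:J}. Hence the proof of
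Corollary~\ref{cor:disc} gives the second claim.
\end{proof}

For completeness we check that the operator used in
\cite[Theorem~4.9]{KS05} is covered. It is
\[
Uf(k)=\sum_{l\in\ZZ_L}f(\alpha k+\beta l)\,\overline{\theta(k,l)},\qquad
\theta(k,l)=e^{\pi i(L+1)Q(k,l)/L},
\]
where $Q(k,l)=\alpha\gamma k^2+2\beta\gamma kl+\beta\delta l^2$. Let
$z=(x,y)$ and $\sigma z=(x',y')$. From $\alpha\delta-\beta\gamma=1$ we get
$Q(z)=x'y'-xy$ and
\[
\theta(k+x,l+y)=\theta(k,l)\,\theta(z)\,E\big(y'(\alpha k+\beta l)-ky\big).
\]
The substitution $l\mapsto l+y$ in the sum therefore yields
\[
U(f_{\sigma z})(k+x)=\overline{\theta(z)}\,E(x'y'+ky)\,Uf(k)
=\theta(z)\,(Uf)_z(k+x).
\]
This is (\ref{Ufin}) with the sign $(-1)^{Q(z)}$. It follows that $U^*U$
commutes with all time-frequency shifts and is thus a scalar. So if $U$ is
invertible, as the statement in \cite{KS05} presupposes, it is unitary after
normalization.

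\section{Conclusion} \label{s:conc}

A tight Gabor frame of redundancy $2$ with a symmetric window becomes, after
taking sums and differences, the union of two orthonormal bases, each a
shift of the other. The Wilson basis is one of the two. The lattice enters
only through its volume and the relation $XY=-YX$, which is why a single
argument serves for all lattices and for the three spaces $\LtR$, $\ltZ$,
and $\CC^L$.

It would be interesting to know whether the same approach can say something
about Gr\"ochenig's question on Wilson bases for redundancy $3$, see
\cite[p.~168]{Gro01} and \cite{BO18}. The completeness step works for any
number $k$ of orthonormal systems whose union is a tight frame with bound
$k$. What is missing is a substitute for the parity count.

\end{document}
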